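\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\Test}{{\mathcal D}}

\title{A short proof that the Wigner transform detects quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boggiatto, Fern\'andez, Galbis and Oliaro proved that a tempered distribution
$\mu$ on $\R^d$ is a Fourier quasicrystal as soon as its Wigner transform is a
measure carried by a product of two uniformly discrete sets. We prove their
theorem in a few lines, in all dimensions at once, from Moyal's formula and the
division of one test function by another. No structure theorem for
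distributions, estimate or induction is needed. A variant of the argument
applies to matrix-Wigner transforms and removes a boundedness assumption from a
later theorem of the same authors.
\end{abstract}

\section{Introduction}

A tempered distribution $\mu$ on $\R^d$ will be called a Fourier quasicrystal
if both $\mu$ and $\widehat\mu$ are measures with discrete support. The model
is the Dirac comb of a lattice. Lev and Olevskii \cite{LO} showed that, when
both supports are uniformly discrete and either $d=1$ or $\mu$ is positive,
$\mu$ is carried by finitely many translates of a lattice.

Boggiatto, Fern\'andez, Galbis and Oliaro found that the two conditions on
$\mu$ and $\widehat\mu$ follow from a single condition on the Wigner transform
$W(\mu)$. The purpose of this note is to give a short proof of their result.

\begin{theorem}[{\cite[Theorem 1]{BFGO1}}]\label{th:main}
Let $A,B\subset\R^d$ be uniformly discrete, and suppose that the Wigner
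transform of $\mu\in\Sch'(\R^d)$ has the form
$$
W(\mu)=\sum_{(r,s)\in A\times B}c_{r,s}\,\delta_{(r,s)}.
$$
Then $\mu$ is a measure supported in $A$, and $\widehat\mu$ is a measure
supported in $B$.
\end{theorem}

The difficulty is to exclude derivatives of point masses. In \cite{BFGO1},
$\mu$ is expanded in such derivatives, with bounded order and polynomially
bounded coefficients, and $W(\mu)$ is computed as a double series. A dilation
argument produces quadratic relations among the coefficients of top order. A
combinatorial lemma, proved by a double induction, shows that these
coefficients vanish, and one then descends on the order. The only other proof
we know is that of \cite[Theorem 1]{BFGO2}, which covers more general
transforms under an extra bound on the $c_{r,s}$. It rests on the same
expansion and the same combinatorial lemma.

We do not expand $\mu$ at all. For test functions $f,g$ supported near a point
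$p\in\supp\mu$, the product
$\langle\mu,f\rangle\overline{\langle\mu,g\rangle}$ turns out to depend only on
the function $f(u)\overline{g(2p-u)}$. Dividing by $f$ then shows that
$\langle\mu,f\rangle\neq0$ whenever $f(p)\neq0$, and only multiples of
$\delta_p$ have this property.

Two ingredients are taken from \cite{BFGO1}. One is the use of Moyal's formula
with localized test functions, which serves in Lemma 3 of that paper to locate
the midpoints of $\supp\mu$. The other is the passage from $\mu$ to
$\widehat\mu$ by a rotation of phase space. The division step, which replaces
the rest of the original proof, is akin to the classical argument that
identifies multiplicative functionals on an algebra of functions with point
evaluations.

Section \ref{sec:notation} recalls the standard facts we use, and Section
\ref{sec:proof} proves Theorem \ref{th:main}. Section \ref{sec:matrix}, which
is not needed for that proof, adapts the idea to matrix-Wigner transforms and
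strengthens two further results of \cite{BFGO1,BFGO2}.

\section{Notation}\label{sec:notation}

A subset of $\R^d$ is \emph{uniformly discrete} (u.d.) if the distances between
its distinct points have a positive lower bound. Measures are complex Radon
measures, and $\Test(U)$ is the space of smooth functions with compact support
in the open set $U$. The pairing $\langle\mu,f\rangle$ is conjugate-linear in
the test function $f$. By definition, $p\in\supp\mu$ means that for every open
neighborhood $U$ of $p$ there is $\phi\in\Test(U)$ with
$\langle\mu,\phi\rangle\neq0$.

For $f,g\in\Sch(\R^d)$ put
$$
W(f,g)(x,\omega)=\int_{\R^d}f\Big(x+\frac t2\Big)
\overline{g\Big(x-\frac t2\Big)}\,e^{-2\pi i\omega t}\,dt .
$$
Thus $W(f,g)=\mathcal U(f\otimes\overline g)$, where $\mathcal U$ is a volume
preserving linear change of variables followed by the Fourier transform
$\mathcal F_2$ in the second variable. The operator $\mathcal U$ is an
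automorphism of $\Sch(\R^{2d})$ and of $\Sch'(\R^{2d})$ that preserves the
pairing, and $W(\mu)$ is defined as $\mathcal U(\mu\otimes\overline\mu)$. This
gives at once Moyal's formula
\begin{equation}\label{eq:moyal}
\langle\mu,f\rangle\,\overline{\langle\mu,g\rangle}
=\langle W(\mu),W(f,g)\rangle,\qquad f,g\in\Sch(\R^d).
\end{equation}
We also use the identity
\begin{equation}\label{eq:rotation}
W(\widehat\mu)(x,\omega)=W(\mu)(-\omega,x),
\end{equation}
which is \cite[Proposition 4.3.2]{G} for functions and extends to
$\Sch'(\R^d)$ by continuity.

Finally, if $\Psi\in\Sch'(\R^{2d})$ is a measure supported in a closed set $E$,
then
\begin{equation}\label{eq:values}
\langle\Psi,\Phi\rangle=0\quad\text{for every }\Phi\in\Sch(\R^{2d})
\text{ that vanishes on }E.
\end{equation}
This is clear when $\Phi$ has compact support. In general $\Phi$ is the limit
in $\Sch(\R^{2d})$ of $\chi(\cdot/n)\Phi$, where $\chi\in\Test(\R^{2d})$ equals
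$1$ near the origin.

\section{The proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}
Fix $p\in\supp\mu$ and an open ball $U$ centered at $p$ with
$U\cap A\subset\{p\}$. The formula $g^*(u)=\overline{g(2p-u)}$ defines an
involution of $\Test(U)$. For $f,g\in\Test(U)$ we have $W(f,g)(x,\omega)=0$
when $x\notin U$, because $U$ is convex, while
$$
W(f,g)(p,\omega)=\int_{\R^d}(fg^*)\Big(p+\frac t2\Big)
e^{-2\pi i\omega t}\,dt .
$$
If $p\notin A$, then $W(f,f)$ vanishes on $A\times B$, and \eqref{eq:moyal} and
\eqref{eq:values} give $\langle\mu,f\rangle=0$ for all $f\in\Test(U)$, which is
false. So $p\in A$. Moreover, the values of $W(f,g)$ on $A\times B$ are
determined by $fg^*$. By the same two formulas,
\begin{equation}\label{eq:key}
\langle\mu,f\rangle\,\overline{\langle\mu,g\rangle}
\quad\text{depends only on the product }fg^*,\qquad f,g\in\Test(U).
\end{equation}

Now let $f\in\Test(U)$ satisfy $f(p)\neq0$. Since $V=\{f\neq0\}\subset U$ is an
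open neighborhood of $p$, there is $\phi\in\Test(V)$ with
$\langle\mu,\phi\rangle\neq0$. The quotient $\phi\phi^*/f$, extended by zero,
lies in $\Test(V)$. Hence $g=(\phi\phi^*/f)^*$ lies in $\Test(U)$ and satisfies
$fg^*=\phi\phi^*$, and \eqref{eq:key} yields
$$
\langle\mu,f\rangle\,\overline{\langle\mu,g\rangle}
=|\langle\mu,\phi\rangle|^2\neq0 .
$$
In particular $\langle\mu,f\rangle\neq0$.

Thus, on $\Test(U)$, the kernel of $\mu$ is contained in the kernel of
$\delta_p$. Two nonzero functionals with nested kernels are proportional, so
$\mu=a_p\delta_p$ on $U$ for some constant $a_p$. As $p\in\supp\mu$ was
arbitrary, $\mu$ is a measure supported in $A$.

By \eqref{eq:rotation}, $W(\widehat\mu)$ is a measure supported in
$B\times(-A)$, so the same argument shows that $\widehat\mu$ is a measure
supported in $B$.
\end{proof}

\begin{remark}
The series $\mu=\sum_{p\in\supp\mu}a_p\delta_p$ converges absolutely on
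Schwartz functions. Indeed, since $A$ is u.d., a single bump function $\chi$
gives $a_p=\langle\mu,\chi(\cdot-p)\rangle$ for all $p\in\supp\mu$, so the
$a_p$ grow at most polynomially. The same holds for $\widehat\mu$.
\end{remark}

\begin{remark}
To show that $\mu$ is a measure supported in $A$, we used only that $A$ has no
accumulation point and that $W(\mu)$ is a measure supported in $A\times\R^d$.
\end{remark}

\section{The matrix-Wigner transform}\label{sec:matrix}

In this section we follow the notation of \cite{BFGO2}: the u.d.\ sets are
called $R$ and $S$, and
$$
T=\begin{pmatrix}A_0&B_0\\ C_0&D_0\end{pmatrix},\qquad
T^{-1}=\begin{pmatrix}A&B\\ C&D\end{pmatrix}
$$
are a real invertible matrix and its inverse, split into $d\times d$ blocks.
The matrix-Wigner transform \cite{BCGT} of $\mu,\nu\in\Sch'(\R^d)$ is
$$
W_T(\mu,\nu)=\mathcal F_2\big((\mu\otimes\overline\nu)\circ T\big).
$$
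When $A$ and $B$ are singular there is no analogue of the reflection
$g\mapsto g^*$. One can still move an affine factor from one test function to
the other, and this is enough.

\begin{lemma}\label{lem:local}
Suppose that $W_T(\mu,\nu)$ is a measure supported in $R\times\R^d$, with $R$
u.d. Let $p\in\supp\mu$ and $q\in\supp\nu$. Then $Ap+Bq\in R$ and, component by
component,
$$
A(u-p)\,\mu(u)=0\ \text{ near }p,\qquad B(v-q)\,\nu(v)=0\ \text{ near }q.
$$
\end{lemma}

\begin{proof}
Put $r=Ap+Bq$, and choose open balls $U$ and $V$ centered at $p$ and $q$ with
$(AU+BV)\cap R\subset\{r\}$. If $F\in\Test(U\times V)$ vanishes at all points
$(u,v)$ with $Au+Bv\in R$, then $F\circ T$ vanishes on $R\times\R^d$, and so
does $\mathcal F_2(F\circ T)$. By \eqref{eq:values},
$$
\langle\mu\otimes\overline\nu,F\rangle
=|\det T|\,\langle W_T(\mu,\nu),\mathcal F_2(F\circ T)\rangle=0 .
$$
If $r\notin R$, this applies to every $F\in\Test(U\times V)$, contrary to the
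choice of $p$ and $q$. So $r\in R$.

Let $h(u)$ and $k(v)$ be the $j$-th components of $A(u-p)$ and $B(v-q)$. Since
$h(u)+k(v)=0$ when $Au+Bv=r$, we may take
$F(u,v)=(h(u)+k(v))f(u)\overline{g(v)}$ and obtain
\begin{equation}\label{eq:move}
\langle h\mu,f\rangle\,\overline{\langle\nu,g\rangle}
+\langle\mu,f\rangle\,\overline{\langle k\nu,g\rangle}=0,
\qquad f\in\Test(U),\ g\in\Test(V).
\end{equation}
Fixing $g$ with $\langle\nu,g\rangle=1$, we get $(h+\lambda)\mu=0$ on $U$ for
some constant $\lambda$. If $\lambda\neq0$, we could divide by $h+\lambda$ near
$p$, contradicting $p\in\supp\mu$. Hence $h\mu=0$ on $U$, and then
\eqref{eq:move} gives $k\nu=0$ on $V$.
\end{proof}

\begin{theorem}\label{th:matrix}
Let $R,S\subset\R^d$ be u.d., let $\mu,\nu\in\Sch'(\R^d)$ be nonzero, and
suppose that
$$
W_T(\mu,\nu)=\sum_{(r,s)\in R\times S}c_{r,s}\,\delta_{(r,s)}.
$$
Then $\mu,\nu,\widehat\mu,\widehat\nu$ are measures with u.d.\ supports in each
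of the following cases:
\begin{itemize}
\item[{\rm(a)}] $A$ and $B$ are invertible;
\item[{\rm(b)}] $\mu=\nu$, and $A+B$ and $B_0-D_0$ are invertible.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:local} to each $p\in\supp\mu$, with a fixed
$q\in\supp\nu$ in case (a) and with $q=p$ in case (b). We get
$A(\supp\mu)+Bq\subset R$ and $(A+B)(\supp\mu)\subset R$ respectively, so
$\supp\mu$ is u.d. We also get $A(u-p)\mu=0$ and $(A+B)(u-p)\mu=0$
respectively, on a ball centered at $p$. In both cases $(u_j-p_j)\mu=0$ on this
ball for every $j$. By Taylor's formula and a cutoff, every test function on
the ball that vanishes at $p$ has the form $\sum_j(u_j-p_j)f_j$, with test
functions $f_j$ on the ball. So $\mu$ is a multiple of $\delta_p$ there, and
$\mu$ is a measure. The same reasoning applies to $\nu$.

For the Fourier transforms we use the analogue of \eqref{eq:rotation} given in
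\cite[Proposition 4]{BCGT}, written as in \cite{BFGO2}:
$$
W_T(\mu,\nu)(x,\omega)=|\det T|^{-1}\,W_L(\widehat\mu,\widehat\nu)(\omega,-x),
\qquad
L^{-1}=\begin{pmatrix}B_0^{\rm t}&-D_0^{\rm t}\\
A_0^{\rm t}&-C_0^{\rm t}\end{pmatrix}.
$$
Thus $W_L(\widehat\mu,\widehat\nu)$ is a measure supported in $S\times(-R)$,
and we repeat the first paragraph with $B_0^{\rm t},-D_0^{\rm t}$ in place of
$A,B$. In case (b) the sum of these blocks is invertible by assumption. In case
(a) each of them is invertible: the relation $AB_0+BD_0=0$ shows that $B_0$ and
$D_0$ have the same kernel, and any $t$ in it satisfies $T(0,t)=0$, so $t=0$.
\end{proof}

\begin{remark}
Case (a) was proved for $d=1$ in \cite[Section 4]{BFGO1}. Case (b) was proved
in \cite[Theorem 1]{BFGO2} under the additional assumption that
$\sup_s|c_{r,s}|<\infty$ for each $r$ and $\sup_r|c_{r,s}|<\infty$ for each
$s$, which the authors report they were unable to avoid. Theorem
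\ref{th:matrix} shows that this assumption can be dropped.
\end{remark}

\end{document}
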